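\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sas}{\mathrm{St}\alpha\mathrm{S}}
\newcommand{\das}{\mathrm{D}\alpha\mathrm{S}}
\newcommand{\deq}{\stackrel{\mathcal{D}}{=}}
\newcommand{\BM}{\mathrm{BM}(X)}

\title{Discrete stable point processes are Cox processes:\\ a proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

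\begin{document}
\maketitle

\begin{abstract}
Discrete stability of a point process is strict stability with independent
thinning in place of scalar multiplication. Davydov, Molchanov and Zuyev proved
that the discrete stable processes coincide with the Cox processes directed by
strictly stable random measures. We give a short proof of this theorem in which
the directing measure is defined by a formula. The process is placed at the end
of an infinite chain of thinnings, and the directing measure is its conditional
mean given the tail of the chain. Only the mean of a thinning and the
convergence of reversed martingales are needed to identify this measure as a
limit. The proof uses no positive definite functions, L\'evy measures,
tightness or weak convergence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A probability law is strictly stable if it is reproduced by adding suitably
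scaled independent copies. For a random measure $\zeta$ and an exponent
$\alpha>0$, this is the requirement
\begin{equation}
\label{eq:sas}
t^{1/\alpha}\zeta'+(1-t)^{1/\alpha}\zeta''\deq\zeta,\qquad 0\le t\le1,
\end{equation}
where primes indicate independent copies and $\deq$ is equality in law.
Scaling destroys integer values, so for non-negative integer random variables
Steutel and van Harn \cite{SH79} replaced it with binomial sampling. Davydov,
Molchanov and Zuyev \cite{DMZ11} carried this idea over to point processes.
Writing $t\circ\Phi$ for the process that keeps each point of $\Phi$
independently with probability $t$, they studied the identity
\begin{equation}
\label{eq:das}
t^{1/\alpha}\circ\Phi'+(1-t)^{1/\alpha}\circ\Phi''\deq\Phi,\qquad 0\le t\le1.
\end{equation}
Their main theorem (\cite{DMZ11}, Theorem~15) says that the solutions of
\eqref{eq:das} are the Cox processes directed by the solutions of
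\eqref{eq:sas}.

One implication is a substitution. The difficulty lies in the other, where a
random measure has to be produced from the law of $\Phi$. In \cite{DMZ11} the
generating functional of $\Phi$ is extended beyond its natural domain, the
extension is shown to be positive definite with the help of Schoenberg's
theorem, and the measure is obtained from an existence theorem for random
measures with prescribed Laplace transforms. Zanella and Zuyev \cite{ZZ15}
follow this plan for branching-stable processes.

The shortest alternative known to us goes through Mecke's theorem \cite{Mec68}:
a point process that is a $p$-thinning for every $p\in(0,1)$ is a Cox process.
That theorem contains the whole difficulty, so it is its proof that has to be
counted. The standard proof is Kallenberg's \cite{Kal75}; see also \cite{Kal02},
Theorem~16.19 and Corollary~16.20. It finds the directing measure as a
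subsequential limit in distribution, using tightness in the vague topology.
Mecke, Nagel and Wei\ss{} \cite{MNW17} give a short argument for integer random
variables, in which the measure is supplied by Bernstein's theorem on
completely monotone functions.

In this paper the directing measure is written down directly. By
\eqref{eq:das} with $t=1/2$, the process $\Phi$ is distributed as the term
$\Psi_0$ of a sequence $\Psi_0,\Psi_1,\dots$ in which each term is a thinning of
the next. If $\sT$ is the tail $\sigma$-algebra of this sequence, we put
\[
\zeta(B)=\E[\Psi_0(B)\mid\sT].
\]
An average of measures is a measure, so it only remains to compute the Laplace
functional of $\zeta$. A single formula for it gives local finiteness, the Cox
property and stability.

The ingredients have a history. Conditioning on a tail $\sigma$-algebra is the
idea of the reversed martingale proof of de Finetti's theorem (see Kingman
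\cite{Kin78}), and Starr \cite{Sta04} applied it to arrays that are consistent
under random deletion. Closest to our argument is the work of Rafler
\cite{Raf13}. Starting from a process already known to be Cox, he builds a
Markov process of inverse thinnings, studies its asymptotic $\sigma$-algebra and
recovers the directing measure as an almost sure limit; for the converse he
appeals to Mecke's theorem. Here such a chain is used to \emph{prove} the Cox
property, and defining $\zeta$ as a conditional mean is what removes the need
for any convergence of measures. The comparison of a product with an
exponential in \eqref{eq:log} is the usual one in thinning limit theorems,
including Kallenberg's.

Section~\ref{sec:prelim} fixes the notation and states the textbook facts that
we use. The theorem is proved in Section~\ref{sec:main}, in the generality of
\cite{DMZ11} and without appeal to any result of that paper.
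Section~\ref{sec:compare} compares the proof with the compactness argument.

\section{Random measures and conditioning}
\label{sec:prelim}

Let $X$ be a locally compact second countable Hausdorff space, $\sB$ its Borel
$\sigma$-algebra and $\sB_0$ the family of relatively compact Borel sets. Write
$\BM$ for the bounded measurable functions $h\colon X\to[0,\infty)$ with compact
support, and $\langle h,\mu\rangle=\int h\,\mathrm{d}\mu$. A \emph{random
measure} is a random element of the space of measures that are finite on
$\sB_0$, with the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(B)$,
$B\in\sB$. Its law is determined by the \emph{Laplace functional}
\[
L_\zeta[h]=\E\,\mathrm{e}^{-\langle h,\zeta\rangle},\qquad h\in\BM;
\]
see \cite{Kal02}, Lemma~12.1. A \emph{point process} is a random measure with
values in the set $\sN$ of counting measures. Multiple points are allowed. The
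space $\sN$ is standard Borel; see \cite{Kal02}, Appendix~A2, or \cite{Kal17},
Chapter~1.

\begin{definition}
A random measure $\zeta$ that satisfies \eqref{eq:sas} is called \emph{strictly
$\alpha$-stable} ($\sas$).
\end{definition}

Taking Laplace functionals in \eqref{eq:sas}, we see that $\zeta$ is $\sas$ if
and only if $F=L_\zeta$ satisfies
\begin{equation}
\label{eq:fe}
F[t^{1/\alpha}h]\;F[(1-t)^{1/\alpha}h]=F[h],\qquad 0\le t\le1,
\end{equation}
for all $h\in\BM$.

We need three facts from general probability; see \cite{Kal02}, Theorems~6.14,
6.3--6.4 and~7.23. In the first two, $S$ is a standard Borel space.

\begin{itemize}
\item[(K)] \emph{Kolmogorov's extension theorem.} Let $\nu_m$ be probability
measures on $S^{m+1}$, $m\ge0$, such that erasing the last coordinate maps
$\nu_{m+1}$ to $\nu_m$. Then there is a random sequence $(\Psi_n)_{n\ge0}$ such
that $(\Psi_0,\dots,\Psi_m)$ has law $\nu_m$ for every $m$.

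\item[(C)] \emph{Conditional distributions.} For a random element $\Psi$ of $S$
and a sub-$\sigma$-algebra $\sT$, there is a $\sT$-measurable random probability
measure $\Q$ on $S$ such that $\E[f(\Psi)\mid\sT]=\int f\,\mathrm{d}\Q$ a.s.\
for each measurable $f\ge0$.

\item[(R)] \emph{Reversed martingales.} If the $\sigma$-algebras $\sF_n$
decrease to $\sT$ and $Y$ is integrable, then
$\E[Y\mid\sF_n]\to\E[Y\mid\sT]$ a.s.
\end{itemize}

Our point counts may have infinite means, so we record a routine extension
of~(R).

\begin{lemma}
\label{lem:rev}
Statement \textup{(R)} holds for every random variable $Y\ge0$, with convergence
in $[0,\infty]$.
\end{lemma}

\begin{proof}
Let $Z=\E[Y\mid\sT]$ and $k\ge1$. The event $\{Z\le k\}$ belongs to every
$\sF_n$, and $Y\ind_{\{Z\le k\}}$ is integrable. Hence (R) gives the convergence
on $\{Z\le k\}$, and so on $\{Z<\infty\}$. Also by (R),
$\liminf_n\E[Y\mid\sF_n]\ge\E[\min(Y,k)\mid\sT]$. The right-hand side increases
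to $Z$ as $k\to\infty$, which gives the convergence on $\{Z=\infty\}$.
\end{proof}

\section{Cox representation of discrete stable processes}
\label{sec:main}

It is convenient to evaluate the probability generating functional of a point
process $\Phi$ at $1-h$, and to write
\[
H_\Phi[h]=\E\prod_{x\in\Phi}\bigl(1-h(x)\bigr),\qquad h\in\BM,\ h\le1.
\]
In this product, as in the thinning operation, a multiple point is treated as
several points. Since $H_\Phi[1-\mathrm{e}^{-h}]=L_\Phi[h]$, the functional
$H_\Phi$ determines the law of $\Phi$. Superposing independent processes
multiplies their functionals.

The \emph{Cox process} $\Pi_\zeta$ directed by a random measure $\zeta$ is,
given $\zeta$, a Poisson process with intensity measure $\zeta$. For $h\le1$ we
have
\begin{equation}
\label{eq:rules}
H_{t\circ\Phi}[h]=H_\Phi[th],\qquad H_{\Pi_\zeta}[h]=L_\zeta[h].
\end{equation}
The first identity holds because the factor contributed by a point $x$ has mean
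$1-th(x)$ after thinning. The second is the generating functional of a Poisson
process, averaged over $\zeta$.

\begin{definition}
A point process $\Phi$ that satisfies \eqref{eq:das}, the two thinnings being
independent, is called \emph{discrete $\alpha$-stable} ($\das$).
\end{definition}

By \eqref{eq:rules}, $\Phi$ is $\das$ if and only if $F=H_\Phi$ satisfies
\eqref{eq:fe} for all $h\in\BM$ with $h\le1$.

\begin{theorem}[Davydov, Molchanov and Zuyev \cite{DMZ11}]
\label{th:main}
Let $\alpha>0$. A point process $\Phi$ is $\das$ if and only if
$\Phi\deq\Pi_\zeta$ for some $\sas$ random measure $\zeta$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} If $L_\zeta$ satisfies \eqref{eq:fe}, then so does its
restriction $H_{\Pi_\zeta}$ to the functions $h\le1$.

\medskip
\emph{Necessity.} Put $H=H_\Phi$ and $q=2^{-1/\alpha}<1$, so that $H[qh]^2=H[h]$
by \eqref{eq:fe} with $t=1/2$. Let $\P_n$ be the law of the superposition of
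$2^n$ independent copies of $\Phi$. Its functional is $H^{2^n}$, and therefore
$q$-thinning takes $\P_{n+1}$ to $\P_n$.

For fixed $m$, draw $\Psi_m$ from $\P_m$ and obtain $\Psi_{m-1},\dots,\Psi_0$ by
successive $q$-thinnings. Erasing $\Psi_m$ leaves the same construction for
$m-1$, so (K) gives an infinite sequence $(\Psi_n)$ with these joint laws. Let
\[
\sF_n=\sigma(\Psi_n,\Psi_{n+1},\dots),\qquad \sT=\bigcap_n\sF_n.
\]
Given $\Psi_n,\dots,\Psi_m$, the process $\Psi_0$ is a $q^n$-thinning of
$\Psi_n$. As $m$ is arbitrary, this is also its conditional law given $\sF_n$.

Let $\Q$ be the conditional distribution of $\Psi_0$ given $\sT$, as in (C), and
define
\begin{equation}
\label{eq:zeta}
\zeta(B)=\int_{\sN}\varphi(B)\,\Q(\mathrm{d}\varphi),\qquad B\in\sB.
\end{equation}
By monotone convergence, each realisation of $\zeta$ is a measure with values in
$[0,\infty]$, and
$\langle h,\zeta\rangle=\int\langle h,\varphi\rangle\,\Q(\mathrm{d}\varphi)$.
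Thus, for every $h\in\BM$, Lemma~\ref{lem:rev} gives
\begin{equation}
\label{eq:mart}
q^n\langle h,\Psi_n\rangle
=\E\bigl[\langle h,\Psi_0\rangle\mid\sF_n\bigr]
\longrightarrow
\E\bigl[\langle h,\Psi_0\rangle\mid\sT\bigr]
=\langle h,\zeta\rangle\qquad\text{a.s.}
\end{equation}
Once $q^n\sup h<1$, we have
\begin{equation}
\label{eq:log}
q^nh\le-\log(1-q^nh)\le\frac{q^nh}{1-q^n\sup h}.
\end{equation}
Summing over the points of $\Psi_n$ and using \eqref{eq:mart}, we find that
$\prod_{x\in\Psi_n}(1-q^nh(x))\to\mathrm{e}^{-\langle h,\zeta\rangle}$ a.s.,
where $\mathrm{e}^{-\infty}=0$. By bounded convergence,
\begin{equation}
\label{eq:key}
\E\,\mathrm{e}^{-\langle h,\zeta\rangle}
=\lim_{n\to\infty}H[q^nh]^{2^n},\qquad h\in\BM.
\end{equation}

If $h\le1$, every term on the right of \eqref{eq:key} equals $H[h]$. Taking
$h=\varepsilon\ind_B$ with $B\in\sB_0$, we get
\[
\P\{\zeta(B)<\infty\}
=\lim_{\varepsilon\downarrow0}\E\,\mathrm{e}^{-\varepsilon\zeta(B)}
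=\lim_{\varepsilon\downarrow0}\E(1-\varepsilon)^{\Phi(B)}=1.
\]
Apply this to relatively compact open sets $X_k\uparrow X$ and put $\zeta=0$ on
the exceptional null event. Then $\zeta$ is a random measure with
$L_\zeta[h]=H[h]$ for $h\le1$, that is, $\Phi\deq\Pi_\zeta$.

Finally, fix any $h\in\BM$ and $t\in[0,1]$. For large $n$ we have $q^nh\le1$, so
\[
H[q^nt^{1/\alpha}h]\;H[q^n(1-t)^{1/\alpha}h]=H[q^nh].
\]
Raise this to the power $2^n$ and let $n\to\infty$. By \eqref{eq:key}, $L_\zeta$
satisfies \eqref{eq:fe}, so $\zeta$ is $\sas$.
\end{proof}

The proof assumed nothing about the range of $\alpha$. The known restriction
$\alpha\le1$ (see \cite{SH79,DMZ11}) can be read off afterwards.

\begin{corollary}
A $\das$ process is Poisson if $\alpha=1$, and is a.s.\ empty if $\alpha>1$.
\end{corollary}

\begin{proof}
Let $Z=\zeta(B)$ with $B\in\sB_0$. If $\alpha\ge1$, then $q\ge1/2$ and
\[
\E\,\mathrm{e}^{-Z}=(\E\,\mathrm{e}^{-qZ})^2\le(\E\,\mathrm{e}^{-Z/2})^2
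\le\E\,\mathrm{e}^{-Z}.
\]
Equality in the last step means that $Z$ is a.s.\ constant. Hence $\zeta$ has the
law of the deterministic measure $\E\zeta$. If $\alpha>1$, then $q>1/2$, and
equality in the middle step forces $Z=0$.
\end{proof}

\begin{example}[One-point phase space]
Let $X$ be a single point, $\alpha\in(0,1]$ and $c>0$. The power series of
$1-(1-s)^\alpha$ has non-negative coefficients with sum $1$, so
$\exp\{-c(1-s)^\alpha\}$ generates a compound Poisson law. For this law
$H[h]=\exp\{-ch^\alpha\}$, $0\le h\le1$, which satisfies \eqref{eq:fe}. Formula
\eqref{eq:key} becomes $\E\,\mathrm{e}^{-h\zeta}=\exp\{-ch^\alpha\}$ for all
$h\ge0$. Thus even the existence of the positive stable laws is a consequence
of the proof.
\end{example}

\begin{remark}
\label{rem:borel}
The topology of $X$ served only to define $\sB_0$ and to ensure that $\sN$ is
standard Borel. Let $X$ be any standard Borel space with Borel sets
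$X_k\uparrow X$. Let $\sB_0$ consist of the Borel sets contained in some $X_k$,
and let the functions in $\BM$ vanish outside such a set. Then $\sN$ is again
standard Borel (\cite{Kal17}, Chapter~1), and Theorem~\ref{th:main} holds with
the same proof.
\end{remark}

\section{Comparison with the compactness argument}
\label{sec:compare}

When it is written out for a $\das$ process, the route through the theorems of
Mecke and Kallenberg also considers the measures $q^n\Psi_n$ and also uses
\eqref{eq:log}. However, it works with their separate laws, and so it has to
\begin{enumerate}
\item[(i)] prove an estimate showing that the masses $q^n\Psi_n(B)$ are tight
for each $B\in\sB_0$;
\item[(ii)] deduce tightness of the measures from the description of the
vaguely compact sets;
\item[(iii)] extract a subsequence by Prokhorov's theorem on the space of
measures, and identify its limit on continuous test functions;
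\item[(iv)] transfer stability to the limit, using the fact that a Cox process
determines the law of its directing measure.
\end{enumerate}
Step (iv) can be bypassed as in the last paragraph of our proof. Steps
(i)--(iii) are the construction of $\zeta$, and they are what is saved here.
Once the processes $\Psi_n$ are on one probability space, the definition
\eqref{eq:zeta} and the first-moment identity in \eqref{eq:mart} take their
place. The limit is known to be a measure before any limit is taken, and the
whole sequence converges for every $h\in\BM$, continuous or not. The price is
the use of (K), (C) and (R), none of which concerns random measures, thinning or
stability.

\end{document}
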